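\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}

\title{A Short Analysis of Parallel Picard Methods for\\ Log-concave Sampling and Diffusion Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parallel Picard method of Zhou and Sugiyama samples a well-conditioned log-concave distribution on $\R^d$ in $\cO(\log d)$ rounds, even when the score is inexact and discontinuous. The original proof solves coupled recursions over a two-dimensional array of updates. We replace them by one scalar inequality: each sweep of the method is a Langevin chain with a perturbed drift, and the size $\gamma_j$ of the perturbation obeys $\gamma_j\le(\gamma_{j-1}+10\delta)/7$, where $\delta$ is the score error. This proves their theorem for the same algorithm and with the same constants. It also shows that far fewer sweeps are needed, which saves a factor of the condition number in the number of queries, up to logarithms. Their guarantee for diffusion models has a short proof from the same viewpoint.
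\end{abstract}

\section{Introduction}

This paper concerns the \emph{adaptive complexity} of sampling, that is, the number of rounds of parallel score queries that a sampler needs. There are two standard settings. In \textbf{Problem (a)}, the target is $\pi\propto e^{-f}$ with $f$ smooth and strongly convex, and an approximation of $\nabla f$ can be queried. In \textbf{Problem (b)}, the target is a data distribution, and learned scores of its noised versions can be queried.

For Problem (a), \citet{shen2019} and \citet{anari2024} reached $\cO(\log^2 d)$ rounds at fixed accuracy and condition number. They cut time into $\cO(\log d)$ slices and spend $\cO(\log d)$ fixed-point iterations on each slice in turn. For Problem (b), \citet{chen2024} and \citet{gupta2025} obtained comparable bounds. \citet{zhou2025} then overlapped the work on different slices and reached $\cO(\log d)$ rounds for both problems. For Problem (a), this order is optimal among samplers with polynomially many queries per round \citep{dogariu2026}.

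When the drift that is actually evaluated is Lipschitz, Picard iteration has a short classical analysis over the whole time horizon. \citet[Lemma 12]{anari2026} give a recent version for sampling. In Problem (a), however, the score is only assumed to be close to $\nabla f$, and the classical estimate multiplies the score error by a factor exponential in the horizon. Avoiding this loss is the main difficulty in the theorem of Zhou and Sugiyama. The only proof we know is the long computation in their Appendix B. We therefore ask:
\begin{center}
\emph{Does logarithmic adaptive complexity with an inexact score follow from a single contraction estimate?}
\end{center}

\subsection*{Our Contributions}

\paragraph{A short proof for log-concave sampling.}
We answer yes. Theorem~\ref{thm:main} contains Theorem 4.2 of \citet{zhou2025}, with its algorithm, its constants and its whole parameter range. Everything about the interaction between slices and sweeps is in Lemma~\ref{lem:contract}, whose proof uses only the triangle inequality and the contractivity of a gradient step. The other two lemmas are routine estimates for sequential Langevin chains. The proof also removes the requirement that there be more sweeps than slices; see Table~\ref{tab:compare}.

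\begin{table}[ht]
\centering
\caption{Two analyses of the same algorithm for Problem (a), from a Gaussian start at the mode. Here $\kappa$ is the condition number, and $\tO$ hides factors of $\log\kappa$ and iterated logarithms.}
\label{tab:compare}
\smallskip
\begin{tabular}{lcc}
\toprule
 & \citet{zhou2025} & Theorem~\ref{thm:main}\\
\midrule
Picard error tracked by & two arrays and an energy function & one number per sweep\\
Recursion solved by & sums over lattice paths & a geometric series\\
Rounds & $\tO(\kappa\log\frac d{\varepsilon^2})$ & $\tO(\kappa\log\frac d{\varepsilon^2})$\\[2pt]
Sweeps & $\tO(\kappa\log\frac d{\varepsilon^2})$ & $\tO(\log\frac d{\varepsilon^2})$\\[2pt]
Queries per round & $\tO(\frac{\kappa^2d}{\varepsilon^2}\log\frac d{\varepsilon^2})$ & $\tO(\frac{\kappa d}{\varepsilon^2}\log\frac d{\varepsilon^2})$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{A short proof for diffusion models.}
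Theorem~\ref{thm:diff} recovers their companion result, Theorem 5.4. We reduce it to the known guarantee for the sequential sampler by one pathwise induction and one Gaussian integral. The two proofs are independent, and neither uses a lemma of \citet{zhou2025}.

\section{Problem Set-up}

We write $|\cdot|$ for the Euclidean norm and $\|U\|_2=(\E|U|^2)^{1/2}$ for a random vector $U$. Logarithms are natural unless a base is shown. Further quoted results are stated in Appendix~\ref{app:tools}.

\subsection{Log-concave Sampling}

\paragraph{Distribution and score.}
Let $\pi\propto e^{-f}$ on $\R^d$, where $0\prec\alpha I\preceq\nabla^2f\preceq\beta I$, and put $\kappa=\beta/\alpha$. A measurable map $s:\R^d\to\R^d$ is a \emph{$\delta$-accurate score} if $|s(x)-\nabla f(x)|\le\delta$ for all $x$. The Hessian bounds show that
\begin{equation}\label{eq:gd}
\phi_t(x):=x-t\nabla f(x)\quad\text{is $(1-\alpha t)$-Lipschitz for }0\le t\le1/\beta .
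\end{equation}

\paragraph{Measures of the output.}
Let $\KL(\mu\|\pi)=\E_\mu\log(\mu/\pi)$ and $\FI(\mu\|\pi)=\E_\mu|\nabla\log(\mu/\pi)|^2$. Let $\TV$ and $\W_2$ be the total variation and Wasserstein distances. The log-Sobolev, Talagrand and Pinsker inequalities \citep{bakry2014} give, for every $\mu$,
\begin{equation}\label{eq:functional}
2\alpha\,\KL(\mu\|\pi)\le\FI(\mu\|\pi),\qquad
\max\Big\{\frac{\sqrt\alpha}2\W_2(\mu,\pi),\TV(\mu,\pi)\Big\}\le\sqrt{\frac{\KL(\mu\|\pi)}2}.
\end{equation}

\subsection{Score-based Diffusion Models}

Let $p_t$ be the law at time $t$ of the process $\mathrm dX_t=-\frac12X_t\,\mathrm dt+\mathrm dB_t$ started from the data distribution $p_0$. Fix a horizon $T$, an early stopping time $\eta>0$, and a grid $0=t_0<\dots<t_K=T-\eta$ with steps $\tau_k=t_{k+1}-t_k$. We are given learned approximations $s_k$ of $\nabla\log p_{T-t_k}$ and wish to sample from $p_\eta$. The exponential integrator for the backward process is
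\begin{equation}\label{eq:ei}
y_{k+1}=e^{\tau_k/2}y_k+c_kg_k+\sigma_k\xi_k,\qquad c_k=2(e^{\tau_k/2}-1),\quad\sigma_k^2=e^{\tau_k}-1,
\end{equation}
where $y_0,\xi_0,\dots,\xi_{K-1}$ are independent standard Gaussian vectors. The \emph{sequential sampler} takes $g_k=s_k(y_k)$.

\section{Technical Overview}

\paragraph{Recap of existing analyses.}
The method for Problem (a) cuts $[0,T]$ into $N$ slices and passes over them $J$ times. We call each pass a \emph{sweep}. The classical way to analyze Picard iteration bounds the distance $e_j(t)$ to the exact trajectory by
\[
e_{j+1}(t)\le\int_0^t(\beta e_j(u)+\delta)\,\mathrm du .
\]
This converges quickly, but to $(e^{\beta t}-1)\delta/\beta$. Since $e^{\beta T}$ is about $(d/\varepsilon^2)^\kappa$, the estimate is useless for $\delta$ of order $\sqrt\alpha\,\varepsilon$.

Zhou and Sugiyama overcome this with two ideas, both of which we keep: they use the contraction \eqref{eq:gd}, and they repeat the Picard step $P=\cO(\log2\kappa)$ times in each update. Their analysis follows two differences between successive iterates, one inside a slice and one at its endpoint, for every slice and every sweep. It combines them into an energy function, bounds the energy along the edges of the array, and sums binomially weighted contributions from those edges.

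\paragraph{Technical novelty.}
We measure a whole sweep by its \emph{defect}, the largest $L^2$ gap between the drift it used and the true gradient along its own path. Strong convexity keeps two sweeps within $1/\alpha$ times the sum of their defects, however long the horizon is. Turning this distance back into a drift error costs a factor $\beta$, so the total loss is $\kappa$. The inner iterations gain a factor $10^{1-P}$, which outweighs that loss. The defect therefore contracts from one sweep to the next, and the slice index never enters the recursion. The defect is also exactly the quantity that the $\KL$ analysis of a Langevin chain requires.

\paragraph{Related works in scientific computation and sampling.}
Bounding the error of an approximate trajectory by its defect is classical \citep{hairer1993}. Linear convergence on unbounded time intervals is known for waveform relaxation \citep{miekkala1987} and for the parareal method \citep{gander2007}, and Lemma~\ref{lem:contract} is an estimate of that kind. Lemma~\ref{lem:kl} is the interpolation argument of \citet{vempala2019}, which \citet{anari2024} applied to Picard iterates and Zhou and Sugiyama also use. For Problem (b) we use the factorial estimate of Picard and Lindel\"of, which appears in recent work on sampling by \citet{anari2026} and \citet{yao2026}.

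\section{Parallel Picard Method for Strongly Log-concave Sampling}

\subsection{Algorithm}\label{sec:alg}

We restate Algorithm 1 of \citet{zhou2025}. Its parameters are a slice length $h$ and positive integers $N,M,J,P$. Put $\tau=h/M$. Draw $x_0\sim\mu_0$ and an independent Brownian motion $B$. For $0\le n<N$ and $0\le m\le M$, let $W_{n,m}=\sqrt2(B_{nh+m\tau}-B_{nh})$. Set $x^j_{-1,M}=x_0$ for all $j$.

\begin{enumerate}
\item \textbf{Initialization.} For $n=0,\dots,N-1$ in turn, and for all $m$, set
\[
x^0_{n,m}=x^0_{n-1,M}-m\tau\,s(x^0_{n-1,M})+W_{n,m}.
\]
\item \textbf{Update $(n,j)$}, for $0\le n<N$ and $1\le j\le J$. Start from $x^{j,0}_{n,m}=x^{j-1}_{n,m}$. For $p=1,\dots,P$ compute, for all $m$ in parallel,
\begin{equation}\label{eq:picard}
x^{j,p}_{n,m}=x^j_{n-1,M}-\tau\sum_{i=0}^{m-1}s(x^{j,p-1}_{n,i})+W_{n,m}.
\end{equation}
Then set $x^j_{n,m}=x^{j,P}_{n,m}$.
\item \textbf{Output} $x^J_{N-1,M}$.
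\end{enumerate}

Update $(n,j)$ needs only the results of $(n-1,j)$ and $(n,j-1)$, so all updates with the same value of $n+j$ run together.\footnote{The index range of the first diagonal loop in the printed pseudocode skips $n=0$. We update that slice too, as the original analysis does.} There are $N+J-1$ such diagonals, each with at most $\min\{N,J\}$ updates. Hence the algorithm takes at most $N+(N+J)P$ rounds, with at most $M\min\{N,J\}$ queries in each.

\subsection{Theoretical Guarantees}

\begin{theorem}\label{thm:main}
Let $\pi$ be $\alpha$-strongly log-concave and $\beta$-log-smooth, let $s$ be $\delta$-accurate, and let $\varepsilon>0$. Put $\Lambda=\delta^2h+\KL(\mu_0\|\pi)+d$, and assume
\begin{gather*}
\beta h=0.1,\qquad M\ge\frac{\kappa d}{\varepsilon^2},\qquad N\ge10\kappa\log\frac{\KL(\mu_0\|\pi)}{\varepsilon^2},\qquad\delta\le0.2\sqrt\alpha\,\varepsilon,\\
P\ge\log_{10}\kappa+2,\qquad J\ge\log\frac{N^2\kappa\Lambda}{\varepsilon^2}.
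\end{gather*}
Then the algorithm uses at most $N+(N+J)P$ rounds of at most $M\min\{N,J\}$ queries, and the law $\rho$ of its output satisfies
\[
\max\Big\{\frac{\sqrt\alpha}2\W_2(\rho,\pi),\TV(\rho,\pi)\Big\}\le\sqrt{\frac{\KL(\rho\|\pi)}2}\le2\varepsilon .
\]
\end{theorem}

\begin{remark}
Theorem 4.2 of \citet{zhou2025} has the same first four hypotheses, together with
\[
P\ge\frac{2\log\kappa}3+4,\qquad J\ge N+\log\frac{N^3(\kappa\delta^2h+\kappa\KL(\mu_0\|\pi)+\kappa^2d)}{\varepsilon^2}.
\]
These imply our conditions on $P$ and $J$, so that theorem is a special case of Theorem~\ref{thm:main}.
\end{remark}

If $x^\star$ minimizes $f$, then $\mu_0=\mathcal N(x^\star,\beta^{-1}I)$ satisfies $\mu_0\le\kappa^{d/2}\pi$, and so $\KL(\mu_0\|\pi)\le\frac d2\log\kappa$ \citep{dwivedi2019}. The smallest admissible parameters then give the following.

\begin{corollary}
For this $\mu_0$, for $\varepsilon\le1/2$ and for $\delta\le0.2\sqrt\alpha\,\varepsilon$, the accuracy in Theorem~\ref{thm:main} is reached in $\tO(\kappa\log\frac d{\varepsilon^2})$ rounds of $\cO(\frac{\kappa d}{\varepsilon^2}\log\frac{\kappa d}{\varepsilon^2})$ queries.
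\end{corollary}

\subsection{Proof of Theorem~\ref{thm:main}}

Number the grid points consecutively by $k=nM+m$, with $0\le m<M$, and write $x^j_{NM}=x^j_{N-1,M}$. The drift used by sweep $j$ is
\[
g^0_{n,m}=s(x^0_{n,0}),\qquad g^j_{n,m}=s(x^{j,P-1}_{n,m})\quad(j\ge1).
\]
Since $x^j_{n,0}=x^j_{n-1,M}$, the slices of a sweep join into a single chain:
\begin{equation}\label{eq:chain}
x^j_0=x_0,\qquad x^j_{k+1}=x^j_k-\tau g^j_k+\sqrt2\,(B_{(k+1)\tau}-B_{k\tau}).
\end{equation}
For a random path $u$ let $\|u\|=\max_{0\le k<NM}\|u_k\|_2$. The \emph{defect} of sweep $j$ is
\[
\gamma_j=\|g^j-\nabla f(x^j)\|.
\]
By \eqref{eq:functional}, $x_0$ is square integrable, and $s$ grows at most linearly. By induction, every iterate at grid point $k$ is therefore square integrable, and it depends only on $x_0$ and $(B_t)_{t\le k\tau}$. The same holds for $g^j_k$. In particular, $\gamma_j<\infty$.

\begin{lemma}[Contraction of the defect]\label{lem:contract}
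For every $j\ge1$, we have $7\gamma_j\le\gamma_{j-1}+10\delta$.
\end{lemma}

\begin{proof}
Subtract \eqref{eq:chain} for sweeps $j$ and $j-1$. The noise cancels, and \eqref{eq:gd} gives
\[
\|x^j_{k+1}-x^{j-1}_{k+1}\|_2\le(1-\alpha\tau)\|x^j_k-x^{j-1}_k\|_2+\tau(\gamma_j+\gamma_{j-1}).
\]
Both sweeps start at $x_0$, so $\|x^j-x^{j-1}\|\le(\gamma_j+\gamma_{j-1})/\alpha$.

Now put $v_p=\|s(x^{j,p})-\nabla f(x^j)\|$. Then $v_{P-1}=\gamma_j$, and $v_p\le\delta+\beta\|x^{j,p}-x^j\|$ for every $p$. For $p=0$ we have $x^{j,0}=x^{j-1}$, and the distance was just bounded. For $p\ge1$, subtracting \eqref{eq:picard} at levels $p$ and $P$ gives
\[
\|x^{j,p}-x^j\|\le h\,\|s(x^{j,p-1})-g^j\|\le h(v_{p-1}+\gamma_j).
\]
Since $\beta h=0.1$, we obtain
\[
v_0\le\delta+\kappa(\gamma_j+\gamma_{j-1}),\qquad v_p\le\delta+\tfrac1{10}(v_{p-1}+\gamma_j)\quad(p\ge1).
\]
Summing the geometric series,
\[
\gamma_j=v_{P-1}\le\tfrac{10}9\delta+\tfrac19\gamma_j+10^{1-P}\kappa\,(\gamma_j+\gamma_{j-1}).
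\]
The choice of $P$ gives $10^{1-P}\kappa\le\frac19$. Multiply by $9$ and rearrange.
\end{proof}

Each of the next two estimates concerns a single Langevin chain. Both are proved in Appendix~\ref{app:lc}.

\begin{lemma}[Initial defect]\label{lem:init}
$\gamma_0\le4N\sqrt{\beta\Lambda}$.
\end{lemma}

\begin{lemma}[From defect to $\KL$]\label{lem:kl}
$\displaystyle\KL(\rho\|\pi)\le e^{-\alpha Nh}\,\KL(\mu_0\|\pi)+\frac{3\gamma_J^2}\alpha+\frac{\kappa d}{2M}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The condition on $J$ says that $N\sqrt{\beta\Lambda}\le e^{J/2}\sqrt\alpha\,\varepsilon$. Since $J\ge1$ and $4\sqrt e<7$, Lemmas~\ref{lem:contract} and~\ref{lem:init} give
\[
\gamma_J\le\tfrac53\delta+7^{-J}\gamma_0\le\Big(\tfrac13+4\big(\tfrac{\sqrt e}7\big)^J\Big)\sqrt\alpha\,\varepsilon\le\tfrac43\sqrt\alpha\,\varepsilon .
\]
As $\alpha Nh=N/(10\kappa)$, Lemma~\ref{lem:kl} yields $\KL(\rho\|\pi)\le(1+\frac{16}3+\frac12)\varepsilon^2\le8\varepsilon^2$. Now apply \eqref{eq:functional}. The rounds and queries were counted in Section~\ref{sec:alg}.
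\end{proof}

\section{Parallel Picard Method for Diffusion Models}

\subsection{Algorithm}

Group the $K$ steps into $N$ consecutive slices, and let $\underline k$ be the first index of the slice that contains step $k$. Algorithm 2 of \citet{zhou2025} computes paths $y^0,\dots,y^J$. All of them follow \eqref{eq:ei} with the same $y_0$ and the same $\xi_k$, and their drifts are\footnote{Their update is the exact solution of the backward equation with frozen score (their Lemma C.3), which has $c_k=2(e^{\tau_k/2}-1)$. The printed formula omits the $\frac12$ in this exponent.}
\[
g^0_k=s_k(y^0_{\underline k}),\qquad g^j_k=s_k(y^{j-1}_k)\quad(j\ge1).
\]
The output is $y^J_K$. The schedule is that of Section~\ref{sec:alg} with $P=1$. It takes at most $2N+J$ rounds and stores $\cO(1)$ vectors per grid point.

\subsection{Assumptions}

\begin{assumption}[Accurate score]\label{as:1}
$\sum_{k<K}\tau_k\,\E_{p_{T-t_k}}|s_k-\nabla\log p_{T-t_k}|^2\le\delta_2^2$.
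\end{assumption}

\begin{assumption}[Normalized data]\label{as:2}
$p_0$ has covariance $I$ and second moment $\cO(d)$.
\end{assumption}

\begin{assumption}[Bounded Lipschitz score]\label{as:3}
Each $s_k$ is $L_s$-Lipschitz and satisfies $|s_k|\le M_s$.
\end{assumption}

These are the assumptions of Zhou and Sugiyama. We have made explicit the bound on the second moment, on which the term $de^{-T}$ in their theorem relies. Of the grid we need only
\begin{equation}\label{eq:grid}
T\ge2,\qquad\tau_k\le M^{-1}\min\{1,T-t_{k+1}\},\qquad K=\cO(MT)
\end{equation}
for some $M\ge1$. Their grid has slices of constant length $h\le1$, steps of size $h/M$ that shrink geometrically in the last slice, and $\log\eta^{-1}=\cO(T)$. It therefore satisfies \eqref{eq:grid}, with $N=\Theta(T)$.

\subsection{Theoretical Guarantees}

\begin{theorem}\label{thm:diff}
Let Assumptions~\ref{as:1}--\ref{as:3} and \eqref{eq:grid} hold, and let $J\ge(eL_s+1)T+\log(2M_s/\varepsilon)$. Then the law $\widetilde q$ of the output satisfies
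\[
\KL(p_\eta\|\widetilde q)\lesssim de^{-T}+\frac{dT}M+\delta_2^2+\varepsilon^2 .
\]
\end{theorem}

The proof is in Appendix~\ref{app:diff}.

\begin{remark}
Take $T=2+\log\frac d{\varepsilon^2}$, $N=\Theta(T)$, $M=\lceil dT/\varepsilon^2\rceil$ and $\delta_2\le\varepsilon\le\frac12$. Treat $L_s$ and $M_s$ as constants, as Zhou and Sugiyama do. The error is then $\cO(\varepsilon^2)$ after $2N+J=\cO(\log\frac d{\varepsilon^2})$ rounds, using $\cO(dK)=\cO(\frac{d^2}{\varepsilon^2}\log^2\frac d{\varepsilon^2})$ words of storage. This is the guarantee of their Theorem 5.4. The same orders hold when $M_s$ is polynomial in $d/\varepsilon$.
\end{remark}

\section{Discussion and Conclusion}

For a strongly log-concave target, each sweep of the parallel Picard method shrinks the defect by a constant factor until it is comparable to the score error. The factor does not depend on the horizon, so logarithmically many sweeps suffice. Lemma~\ref{lem:kl} needs only smoothness and a log-Sobolev inequality, whereas the first step of Lemma~\ref{lem:contract} uses strong convexity. Extending this proof to log-Sobolev targets with an inexact score would require a substitute for that step.

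\appendix

\section{Useful Tools}\label{app:tools}

None of the results quoted here concerns Picard iteration or parallelism. The first is the Donsker--Varadhan inequality: for probability measures $\mu,\nu$ with $\KL(\mu\|\nu)<\infty$ and a measurable $\psi$ with $\E_\nu e^\psi<\infty$,
\begin{equation}\label{eq:dv}
\E_\mu\psi\le\KL(\mu\|\nu)+\log\E_\nu e^\psi .
\end{equation}
In the next two lemmas, $\pi\propto e^{-f}$ and $\nabla f$ is $\beta$-Lipschitz.

\begin{lemma}[{\citealp[Lemma 12]{bala2022}}]\label{lem:diffineq}
Let $X,g$ be square-integrable random vectors, and let $B$ be a Brownian motion independent of $(X,g)$. The law $\nu_t$ of $X_t=X-tg+\sqrt2B_t$ satisfies
\[
\partial_t\KL(\nu_t\|\pi)\le-\tfrac34\FI(\nu_t\|\pi)+\E|\nabla f(X_t)-g|^2 .
\]
\end{lemma}

\begin{lemma}[{\citealp[Lemma 16]{chewi2022}}]\label{lem:fisher}
For every $\mu$, we have $\E_\mu|\nabla f|^2\le\FI(\mu\|\pi)+2\beta d$.
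\end{lemma}

The last result is used only for diffusion models. We have rescaled time by a factor of two.

\begin{theorem}[{\citealp[Theorem 1]{benton2024}}]\label{thm:seq}
Let Assumptions~\ref{as:1} and~\ref{as:2} hold, let $T\ge2$, and let $\tau_k\le M^{-1}\min\{1,T-t_{k+1}\}$ for all $k$. The output law $q$ of the sequential sampler satisfies
\[
\KL(p_\eta\|q)\lesssim\delta_2^2+\frac{dK}{M^2}+\frac{dT}M+de^{-T}.
\]
\end{theorem}

\section{Remaining Proofs for Log-concave Sampling}\label{app:lc}

\subsection{Proof of Lemma~\ref{lem:init}}

Let $R=\sqrt{\beta\Lambda}$. We first bound the gradient at $x_0$ by a change of measure, as in \citet[Lemma 6.1]{zhang2026}. Normalize $f$ so that $\min f=f(0)=0$. Smoothness gives $|\nabla f|^2\le2\beta f$. Convexity gives $f(x/2)\le f(x)/2$, so $\int e^{-f/2}\le2^d\int e^{-f}$, that is, $\E_\pi e^{f/2}\le2^d$. By \eqref{eq:dv} with $\psi=f/2$,
\[
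\|\nabla f(x_0)\|_2^2\le4\beta\big(\KL(\mu_0\|\pi)+d\log2\big)\le4R^2 .
\]

Write $z_n=x^0_{n,0}$ and $x^0_{n,m}=\phi_{m\tau}(z_n)+r_{n,m}$, where $r_{n,m}=m\tau(\nabla f-s)(z_n)+W_{n,m}$. Since $W_{n,m}$ is centered and independent of $z_n$,
\[
\beta\|r_{n,m}\|_2\le\beta\sqrt{h^2\delta^2+2dh}\le R/2 .
\]
Applying \eqref{eq:gd} to the points $z$ and $\phi_h(z)$ shows that $|\nabla f(\phi_h(z))|\le|\nabla f(z)|$. Hence $\|\nabla f(z_n)\|_2\le2R+nR/2\le2NR$ for $n<N$. Finally, $\delta\le\sqrt{10}\,R$, so
\[
\gamma_0\le\delta+\beta\max_{n,m}\|x^0_{n,m}-z_n\|_2\le\sqrt{10}\,R+\beta h\cdot2NR+R/2\le4NR.\tag*{$\square$}
\]

\subsection{Proof of Lemma~\ref{lem:kl}}

Drop the superscript $J$. For $t\in[k\tau,(k+1)\tau]$, interpolate \eqref{eq:chain} by $X_t=x_k-(t-k\tau)g_k+\sqrt2(B_t-B_{k\tau})$. The Brownian increments after time $k\tau$ are independent of $(x_k,g_k)$. Let $\mu_t$ be the law of $X_t$, and put $F=\FI(\mu_t\|\pi)$ and $w=\E|\nabla f(X_t)-g_k|^2$. Then
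\[
w\le2\gamma_J^2+2\beta^2\E|X_t-x_k|^2\le2\gamma_J^2+2\beta^2\tau^2\,\E|g_k|^2+4\beta^2\tau d .
\]
By Lemma~\ref{lem:fisher}, $\E|g_k|^2\le2w+2F+4\beta d$. Since $\beta\tau\le0.1$, substitution gives
\[
0.96\,w\le0.04\,F+2\gamma_J^2+4.8\,\beta^2\tau d,\qquad\text{so}\qquad w\le\tfrac14F+3\gamma_J^2+5\beta^2\tau d .
\]
Here $5\beta^2\tau d=\beta d/(2M)$. Lemma~\ref{lem:diffineq} and the log-Sobolev inequality in \eqref{eq:functional} now yield
\[
\partial_t\KL(\mu_t\|\pi)\le-\tfrac34F+w\le-\alpha\,\KL(\mu_t\|\pi)+3\gamma_J^2+\frac{\beta d}{2M}.
\]
Gr\"onwall's inequality on $[0,Nh]$ proves the lemma, because $\mu_{Nh}=\rho$.\hfill$\square$

\section{Proof of Theorem~\ref{thm:diff}}\label{app:diff}

\paragraph{The defect is small on every path.}
Fix arbitrary values of $y_0,\xi_0,\dots,\xi_{K-1}$, and let
\[
D^j_k=|s_k(y^j_k)-g^j_k|=|g^{j+1}_k-g^j_k|.
\]
Then $D^0_k\le2M_s$. For $j\ge1$, subtracting \eqref{eq:ei} for sweeps $j$ and $j-1$ gives
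\[
D^j_k\le L_s|y^j_k-y^{j-1}_k|\le L_s\sum_{i<k}e^{(t_k-t_{i+1})/2}c_iD^{j-1}_i=L_s\sum_{i<k}D^{j-1}_i\int_{t_i}^{t_{i+1}}e^{(t_k-u)/2}\,\mathrm du .
\]
By induction on $j$, we get $D^j_k\le2M_se^{t_k/2}(L_st_k)^j/j!$. Since $a^J/J!\le e^{ea-J}$ for $a\ge0$, the choice of $J$ gives $D^J_k\le\gamma:=\varepsilon e^{-T/2}$.

\paragraph{Comparison with the sequential sampler.}
The drift $g^J_k$ depends only on $y_0,\xi_0,\dots,\xi_{k-1}$. We can therefore solve \eqref{eq:ei} for $\xi_0,\xi_1,\dots$ in turn, so the map from $(y_0,\xi)$ to the path $y^J$ is a bijection and $g^J_k=G_k(y^J_0,\dots,y^J_k)$ for a measurable function $G_k$. By the previous paragraph, $|G_k(u_0,\dots,u_k)-s_k(u_k)|\le\gamma$ for every path $u$.

Let $Q$ and $\widetilde Q$ be the path densities of the sequential sampler and of $y^J$. They have the same initial law. At step $k$ both have Gaussian transitions with covariance $\sigma_k^2I$, and their means differ by at most $c_k\gamma$. For two Gaussian densities $\varphi,\widetilde\varphi$ with covariance $\sigma^2I$ and means at distance $b$, we have $\int\varphi^2/\widetilde\varphi=e^{b^2/\sigma^2}$. Also $c_k^2/\sigma_k^2=4\tanh(\tau_k/4)\le\tau_k$. We pass from endpoints to paths by the Cauchy--Schwarz inequality and integrate out $u_K,u_{K-1},\dots$ in turn, obtaining
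\[
\log\int\frac{q^2}{\widetilde q}\le\log\int\frac{Q^2}{\widetilde Q}\le\gamma^2\sum_{k<K}\tau_k\le\varepsilon^2Te^{-T}\le\varepsilon^2 .
\]
Finally, \eqref{eq:dv} with $\psi=\log(q/\widetilde q)$ gives a standard weak triangle inequality \citep[cf.][]{mironov2017}:
\[
\KL(p_\eta\|\widetilde q)=\KL(p_\eta\|q)+\E_{p_\eta}\log\frac q{\widetilde q}\le2\,\KL(p_\eta\|q)+\varepsilon^2 .
\]
Theorem~\ref{thm:seq} with $K=\cO(MT)$ completes the proof.\hfill$\square$

\end{document}
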